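\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\cD{\overline{\mathbb{D}}}
\newcommand\T{\mathbb{T}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\Mgot{\mathfrak{M}}
\newcommand\Ngot{\mathfrak{N}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\dist{\mathrm{dist}}
\newcommand\supp{\mathrm{supp}\,}
\newcommand\Co{\mathrm{Co}}
\newcommand\wh{\widehat}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the disc characterization\\[2mm] of minimal hulls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{quote}
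{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Drinovec Drnov\v sek and Forstneri\v c described the minimal hull of a compact set $K\subset\R^3$ in terms of conformal minimal discs and of their Green currents. We give a short, self-contained proof, which is the same in every dimension $n\ge3$ and also applies to null hulls in $\C^n$. We minimize the mean distance to $K$ over the boundaries of a family of polynomial discs whose range is unrestricted. One substitution shows that the infimum is a minimal plurisubharmonic function of the center. Bounded discs are then obtained by cutting along a level curve of a harmonic function.

\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} minimal surfaces, minimal hulls, null curves, Poletsky discs, Green currents.
}
\end{quote}

\section{Describing hulls by discs}\label{sec:intro}

A family $\Pcal$ of functions on a space $X$ assigns to each nonempty compact set $K\subset X$ the hull
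\begin{equation}\label{eq:hull}
 \{x\in X: v(x)\le \sup_K v\ \text{ for all } v\in\Pcal\}.
\end{equation}
One would like every point of the hull to be accounted for by the maximum principle on a surface whose boundary is close to $K$. The model result concerns plurisubharmonic functions on $\C^n$, for which \eqref{eq:hull} is the polynomial hull. By Poletsky \cite{P1,P2} (see also Bu and Schachermayer \cite{BS}), its points are the centers of bounded sequences of holomorphic discs whose boundaries approach $K$ in measure. Wold \cite{Wold} deduced from this the description of the same hull by positive currents, due to Duval and Sibony \cite{DS}.

Drinovec Drnov\v sek and Forstneri\v c \cite{DF} found the counterpart of these results for minimal surfaces. Let $n\ge 3$. An upper semicontinuous function on an open subset of $\R^n$ is {\em minimal plurisubharmonic} if it is subharmonic on all affine $2$-planes; we admit the constant $-\infty$. The hull \eqref{eq:hull} determined by such functions on $\R^n$ is the {\em minimal hull} $\wh K_\Mgot$, also known as the $2$-convex hull \cite{HL}. Write $\D$ for the open unit disc, $\T$ for its boundary, and $\sigma$ for normalized arc length on $\T$. A {\em conformal minimal disc} is a $C^1$ immersion $\cD\to\R^n$ which is conformal and harmonic on $\D$.

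\begin{theorem}\label{th:main}
Let $K\subset\R^n$ be compact, and let $\omega$ be a bounded open set containing $\wh K_\Mgot$, for instance a bounded open convex set containing $K$. The following conditions on a point $p\in\R^n$ are equivalent.
\begin{itemize}
\item[(a)] $p\in\wh K_\Mgot$.
\item[(b)] For each $\epsilon>0$ there is a conformal minimal disc $f\colon\cD\to\R^n$ with $f(0)=p$ and $\int_\T\dist(f,K)\,d\sigma<\epsilon$.
\item[(c)] There are conformal minimal discs $f_j\colon\cD\to\omega$, $j=1,2,\ldots$, with $f_j(0)=p$ and
\begin{equation}\label{eq:discs}
 \bigl|\{t\in[0,2\pi]:\dist(f_j(e^{it}),K)<1/j\}\bigr|\ge 2\pi-1/j.
\end{equation}
\end{itemize}
\end{theorem}

For $n=3$ and convex $\omega$, the equivalence of (a) and (c) is the main theorem of \cite{DF} (Theorem 1.3 there). Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez extended the main results of \cite{DF} to all $n\ge3$ in \cite[Sec.\ 5]{ADFL2}.

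There is a parallel statement for the null quadric
\[
 \Agot=\{z\in\C^n: z\cdot z=0\},\qquad z\cdot z=z_1^2+\cdots+z_n^2.
\]
A {\em null disc} is a $C^1$ immersion $F\colon\cD\to\C^n$, holomorphic on $\D$, with $F'\in\Agot$. An upper semicontinuous function is {\em null plurisubharmonic} if it is subharmonic on all affine complex lines with direction in $\Agot$. These functions determine the {\em null hull} $\wh K_\Ngot$.

\begin{theorem}\label{th:null}
Theorem \ref{th:main} remains true with $\C^n$, $\wh K_\Ngot$ and null discs in place of $\R^n$, $\wh K_\Mgot$ and conformal minimal discs.
\end{theorem}

This includes \cite[Theorem 1.4]{DF}: a pseudoconvex Runge domain containing $K$ contains its polynomial hull \cite[Theorem 2.7.3]{Hormander}, and hence its null hull.

The proof in \cite{DF} has three main components. The first is an iteration, going back to Edgar \cite{Edgar} and to \cite{BS}, which converges to the largest null plurisubharmonic minorant of a function. The second is an approximate solution of the Riemann--Hilbert problem for null discs, with control on the boundary, on a collar and in the interior. It is due to Alarc\'on and Forstneri\v c \cite[Lemma 3.1]{AF} for $n=3$, and is replaced by \cite[Lemma 3.3]{ADFL1} for $n>3$. It is applied arc by arc at each stage of the iteration. The third is an extension lemma which compares the hull relative to $\omega$ with the global one.

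We go through condition (b) instead. Since (b) does not ask the disc to stay anywhere, only integrals over the boundary have to be estimated. The relevant envelope is Lipschitz on the whole space, so no extension lemma is needed. Its submeanvalue property follows from a single substitution, without iteration or cut-off functions (Section \ref{sec:envelope}). We minimize only over discs of the form $\int Q(s)$, where $s$ is a polynomial and $Q$ is a fixed quadratic map into $\Agot$. Thus no disc ever has to be lifted through $Q$, and the dimension plays no role. Finally, (c) follows from (b) by the Riemann mapping theorem (Section \ref{sec:hulls}).

Several ingredients are borrowed. Proving the submeanvalue property of an envelope by restricting a family of discs to a curve $\xi=\zeta^N$ is Poletsky's method \cite{P1}. The map $Q$ is a homogeneous version of the Weierstrass representation in $\R^n$ (see \cite{HO}). For $n=3$, the substitution \eqref{eq:sN} and its asymptotics come from the proofs of \cite[Lemma 3.1]{AF} and \cite[Lemmas 3.1 and 3.2]{ADFL1}. This is the only part of the Riemann--Hilbert method that we keep, and in our setting it amounts to integrating monomials. Cutting a disc is the analytic form of stopping a martingale; Poletsky used a similar operation on bounded sequences of discs in \cite[Theorem 3.1]{P3}.

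The proof of Theorems \ref{th:main} and \ref{th:null} occupies Sections \ref{sec:psh}--\ref{sec:hulls} and uses no result of the papers just cited. The last two sections are complements. They recover the description of both hulls by currents, and the disc formula of \cite{DF} on arbitrary domains.

\section{Minimal and null plurisubharmonic functions}\label{sec:psh}

We treat both theorems at once. In the minimal case let $X=\R^n$ and let $\Pi\colon\C^n\to X$ be the real part. In the null case let $X=\C^n$ and let $\Pi$ be the identity. Accordingly, a {\em disc} is a conformal minimal disc or a null disc, $\Pcal(\omega)$ is the set of minimal or null plurisubharmonic functions on an open set $\omega\subset X$, and $\wh K$ is the hull of $K$ with respect to $\Pcal(X)$. Affine functions belong to $\Pcal(X)$, so $\wh K$ lies in the convex hull $\Co(K)$.

A vector lies in $\Agot$ exactly when its real and imaginary parts are orthogonal and equally long. Hence a $C^1$ immersion $f\colon\cD\to X$ is a disc if and only if $f=\Pi F$ on $\D$, with $F$ holomorphic and $F'\in\Agot$. For the same reason, an upper semicontinuous function $v$ belongs to $\Pcal(\omega)$ if and only if
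\begin{equation}\label{eq:submean}
 v(x)\le\int_\T v\bigl(x+\Pi(\zeta\theta)\bigr)\,d\sigma(\zeta)
 \quad\text{whenever } \theta\in\Agot \text{ and } x+\Pi(\cD\,\theta)\subset\omega.
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:max}
If $v\in\Pcal(\omega)$ and $f$ is a disc in $\omega$, then $v\circ f$ is bounded above on $\D$ by the Poisson integral of $v\circ f|_\T$. Moreover, the smooth functions in $\Pcal(X)$ suffice to define $\wh K$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth. As $f$ is harmonic, the value of $\triangle(v\circ f)$ at a point does not change when $f$ is replaced by its affine approximation at that point. Hence $\triangle(v\circ f)\ge0$, which gives the first claim for such $v$.

In general, replacing $v$ by $\max\{v,-k\}$ and letting $k\to\infty$, we may assume that $v$ is locally bounded. Choose a basis $\theta_1,\ldots,\theta_n\in\Agot$ of $\C^n$ and a smooth radial probability density $\chi$ supported in $\D$. Put
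\[
 v_\epsilon(x)=\int_{\C^n} v\bigl(x+\epsilon\,\Pi(z_1\theta_1+\cdots+z_n\theta_n)\bigr)\,\chi(z_1)\cdots\chi(z_n)\,dV(z).
\]
This is a convolution with a smooth kernel. So $v_\epsilon$ is smooth and satisfies \eqref{eq:submean}, away from an $O(\epsilon)$-neighborhood of $b\omega$. Applying \eqref{eq:submean} in each variable $z_k$ gives $v\le v_\epsilon$. By upper semicontinuity, $v_\epsilon\to v$ pointwise and locally boundedly, and $\max_Kv_\epsilon\to\max_Kv$. Both claims follow.
\end{proof}

\section{The envelope of the distance function}\label{sec:envelope}

Define a homogeneous quadratic map $Q\colon\C^{n-1}=\C\times\C^{n-2}\to\Agot$ by
\[
 Q(a,w)=\bigl(a^2-w\cdot w,\ i(a^2+w\cdot w),\ 2aw\bigr).
\]
Every $z\in\Agot$ with $z_1-iz_2\ne0$ lies in its image: solve $2a^2=z_1-iz_2$ and $2aw=(z_3,\ldots,z_n)$. Since $\Agot$ is irreducible for $n\ge3$, the image is dense in $\Agot$.

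For a polynomial map $s=(a,w)\colon\C\to\C^{n-1}$ put
\[
 F_s(\zeta)=\int_0^\zeta Q(s(\eta))\,d\eta.
\]
The map $x+\Pi F_s$ is a disc centered at $x$, provided that $a$ and $w\cdot w$ have no common zero. This can be arranged by adding an arbitrarily small constant to $s$: first make $w(0)\cdot w(0)\neq0$, and then make $a$ nonzero at the finitely many zeros of $w\cdot w$.

Let $c\in\C^{n-1}$, and let $S(\zeta,\xi)=\sum_{k=0}^mS_k(\zeta)\xi^k$ be a $\C^{n-1}$-valued polynomial in $\xi$ whose coefficients depend on $\zeta$. Set
\begin{equation}\label{eq:G}
 G(\zeta,\xi)=\zeta\,Q(c)+\int_0^\xi Q(S(\zeta,\eta))\,d\eta.
\end{equation}
Thus $G$ attaches the curve $F_{S(\zeta,\cdot)}$ to a flat disc at the point $\zeta Q(c)$.

\begin{lemma}\label{lem:subst}
Assume that the $S_k$ are Laurent polynomials. For large odd $N$,
\begin{equation}\label{eq:sN}
 s_N(\zeta)=c+\sqrt N\,\zeta^{(N-1)/2}\,S(\zeta,\zeta^N)
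\end{equation}
is a polynomial, and $F_{s_N}(\zeta)-G(\zeta,\zeta^N)\to0$ uniformly on $\cD$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The first claim is clear. With the linear map $L=dQ_c$ we have
\[
 Q(s_N(\zeta))=Q(c)+\sqrt N\,\zeta^{(N-1)/2}L\bigl(S(\zeta,\zeta^N)\bigr)+N\zeta^{N-1}Q\bigl(S(\zeta,\zeta^N)\bigr).
\]
Both $L(S)$ and $Q(S)$ are fixed finite combinations of monomials $\zeta^j\xi^k$ with $k\ge0$, and we integrate term by term. The constant gives $\zeta Q(c)$. A monomial of $L(S)$ gives $\sqrt N\,\zeta^l/l$ with $l=j+kN+(N+1)/2$, which tends to $0$ uniformly on $\cD$. A monomial of $Q(S)$ gives $N\zeta^l/l$ with $l=j+(k+1)N$, while its contribution to $G(\zeta,\zeta^N)$ is $\zeta^l/(k+1)$. Since $N/l\to1/(k+1)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:u}
Let $K\subset X$ be compact, let $\rho=\dist(\cdot,K)$, and put
\begin{equation}\label{eq:u}
 u(x)=\inf_s\int_\T\rho(x+\Pi F_s)\,d\sigma,\qquad x\in X,
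\end{equation}
where $s$ runs over all polynomial maps $\C\to\C^{n-1}$. Then $u$ is $1$-Lipschitz, it satisfies $\dist(\cdot,\Co(K))\le u\le\rho$, and it belongs to $\Pcal(X)$.
\end{proposition}

\begin{proof}
Each integral in \eqref{eq:u} is $1$-Lipschitz in $x$, and hence so is $u$. The upper bound comes from $s=0$. The lower bound is Jensen's inequality for the convex function $\dist(\cdot,\Co(K))\le\rho$, since $F_s$ has mean zero on $\T$.

By continuity it is enough to verify \eqref{eq:submean} for $\theta=Q(c)$. Note that
\[
 \lim_{N\to\infty}\int_\T\Phi(\zeta,\zeta^N)\,d\sigma(\zeta)=\int_\T\int_\T\Phi\,d\sigma\,d\sigma
\]
for every $\Phi\in C(\T^2)$, because this holds for trigonometric monomials. Testing \eqref{eq:u} with the polynomials $s_N$ of Lemma \ref{lem:subst}, we therefore get
\begin{equation}\label{eq:key}
 u(x)\le\int_\T\int_\T\rho\bigl(x+\Pi G(\zeta,\xi)\bigr)\,d\sigma(\xi)\,d\sigma(\zeta).
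\end{equation}
As $\rho$ is Lipschitz and $Q$ is quadratic, the Cauchy--Schwarz inequality shows that the right hand side depends continuously on $S_0,\ldots,S_m\in L^2(\T,\C^{n-1})$. Laurent polynomials are dense in this space, so \eqref{eq:key} also holds when the $S_k$ are step functions.

Given $\epsilon>0$, divide $\T$ into finitely many arcs $I$ on each of which $\gamma(\zeta)=x+\Pi(\zeta\theta)$ varies by less than $\epsilon$. For each $I$ choose a polynomial $s_I$ which attains the infimum \eqref{eq:u} up to $\epsilon$ at one point of $\gamma(I)$, and hence up to $3\epsilon$ on all of $\gamma(I)$. Put $S(\zeta,\xi)=s_I(\xi)$ for $\zeta\in I$. Then $x+\Pi G(\zeta,\xi)=\gamma(\zeta)+\Pi F_{s_I}(\xi)$, so the inner integral in \eqref{eq:key} is at most $u(\gamma(\zeta))+3\epsilon$. Letting $\epsilon\to0$ gives \eqref{eq:submean}.
\end{proof}

\section{Minimal hulls and null hulls}\label{sec:hulls}

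We keep the notation of Proposition \ref{prop:u} and set $Z=\{u=0\}$. The proposition shows that $u\ge0$ has compact sublevel sets and that $\wh K\subset Z$. The next lemma moves a disc into a neighborhood of $Z$ by discarding a part of it.

\begin{lemma}\label{lem:cut}
For every bounded open set $\omega\supset Z$ there are constants $\delta>0$ and $C\ge1$ with the following property. If $f$ is a disc in $X$ and $\int_\T\rho\circ f\,d\sigma<\epsilon<\delta$, then there is a disc $g$ in $\omega$, harmonic near $\cD$, such that
\[
 g(0)=f(0)\quad\text{and}\quad\int_\T\rho\circ g\,d\sigma<(C+1)\epsilon.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\{u\le\delta\}\subset\omega$, and $C\ge1$ with $\rho\le C\delta$ on $\omega$. Let $h\in C(\cD)$ be the harmonic extension of $\rho\circ f|_\T$. Then $h(0)<\epsilon$. Since $u\le\rho$, Lemma \ref{lem:max} gives $u\circ f\le h$.

Let $U$ be the component of $\{\zeta\in\D:h(\zeta)<\delta\}$ containing $0$. It is simply connected by the maximum principle, and $f(\overline U)\subset\{u\le\delta\}\subset\omega$. On $bU\cap\T$ we have $h=\rho\circ f$, and on $bU\cap\D$ we have $h=\delta$. In both cases $\rho\circ f\le Ch$. Hence $\rho\circ f<Ch+\epsilon$ on $U$ outside a compact subset.

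Let $\psi\colon\D\to U$ be a Riemann map with $\psi(0)=0$. For $r<1$ close to $1$, the curve $\psi(r\T)$ avoids that compact subset. The disc $g(\zeta)=f(\psi(r\zeta))$ lies in $\omega$ and satisfies
\[
 \int_\T\rho\circ g\,d\sigma\le C\int_\T h(\psi(r\zeta))\,d\sigma(\zeta)+\epsilon=Ch(0)+\epsilon<(C+1)\epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:null}]
Assume first that the bounded open set $\omega$ contains $Z$.

(a)$\Rightarrow$(b). Every $p\in Z$, and in particular every $p\in\wh K$, satisfies (b). This is the definition of $u(p)=0$, once $s$ is perturbed so that $F_s$ is an immersion.

(b)$\Rightarrow$(c). Lemma \ref{lem:cut} gives discs $f_j$ in $\omega$ with $f_j(0)=p$ and $\int_\T\rho\circ f_j\,d\sigma\le1/(2\pi j^2)$. Chebyshev's inequality yields \eqref{eq:discs}.

(c)$\Rightarrow$(a). As $\omega$ is bounded, \eqref{eq:discs} implies $\int_\T\rho\circ f_j\,d\sigma\to0$. A smooth $v\in\Pcal(X)$ satisfies $v\le\max_Kv+A\rho$ on $\omega$ for some constant $A$. By Lemma \ref{lem:max},
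\[
 v(p)\le\int_\T v\circ f_j\,d\sigma\le\max_Kv+A\int_\T\rho\circ f_j\,d\sigma\longrightarrow\max_Kv,
\]
and so $p\in\wh K$.

Taking for $\omega$ a large ball, these three steps show that $Z\subset\wh K$. Thus $Z=\wh K$, and our initial assumption holds for every $\omega$ in the theorems.
\end{proof}

\section{Green currents}\label{sec:currents}

We pass from discs to currents by the argument of Wold \cite{Wold}, in the form used in \cite[Sec.\ 6]{DF}. Let $dd^c=2i\partial\bar\partial$. The {\em Green current} of a null disc $F$, holomorphic near $\cD$, is
\[
 T_F(\alpha)=-\frac1{2\pi}\int_\D\log|\zeta|\;F^*\alpha.
\]
Green's formula says that $dd^cT_F=F_*\sigma-\delta_{F(0)}$. A real $2$-form $\alpha$ on $\C^n$ is {\em null positive} if $\alpha(\theta,i\theta)\ge0$ at every point for all $\theta\in\Agot$. A current of bidimension $(1,1)$ is {\em null positive} if it is nonnegative on all such forms with compact support. Clearly $T_F$ is null positive, and in particular positive.

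For $n=3$ the next statement is \cite[Theorem 6.4]{DF} in the minimal case, where $\Pi^{-1}(K)=K+i\R^n$, and \cite[Theorem 6.2]{DF} in the null case.

\begin{theorem}\label{th:currents}
A point $p\in X$ lies in $\wh K$ if and only if there are a probability measure $\mu$ on $\Pi^{-1}(K)$ and a null positive current $T$ of finite mass on $\C^n$ such that $\Pi(\supp T)$ is bounded and $dd^cT=\mu-\delta_p$. One can take for $T$ a weak limit of Green currents of null discs. Every such $T$ is supported in $\Pi^{-1}(\wh K)$, and $v(p)\le\int v\circ\Pi\,d\mu$ for all $v\in\Pcal(X)$.
\end{theorem}

\begin{proof}
Let $p\in\wh K$, and let $f_j$ be the discs in $\omega$ constructed in Section \ref{sec:hulls}. Write $f_j=\Pi F_j$, where $F_j$ is a null disc with $F_j(0)=p$. The formulas of Green and Parseval give
\[
 T_{F_j}\bigl(dd^c|z-p|^2\bigr)=\int_\T|F_j-p|^2\,d\sigma\le2\int_\T|f_j-p|^2\,d\sigma\le2(\mathrm{diam}\,\omega)^2.
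\]
Hence the positive currents $T_{F_j}$ have bounded masses, and the probability measures $(F_j)_*\sigma$ form a tight family. Along a subsequence they converge to a null positive current $T$ of finite mass, supported in $\Pi^{-1}(\overline\omega)$, and to a probability measure $\mu$. Then $dd^cT=\mu-\delta_p$, and $\mu$ is carried by $\Pi^{-1}(K)$ in view of \eqref{eq:discs}.

Conversely, let $T$ and $\mu$ be as in the statement. Having finite mass, $T$ acts on smooth forms which are bounded on $\supp T$, and it is nonnegative on the null positive ones. Let $v\in\Pcal(X)$ be smooth and put $V=v\circ\Pi$. The form $dd^cV$ is null positive, and $V$ and its derivatives are bounded on $\supp T$. Apply $dd^cT$ to $\chi(z/R)V(z)$, where $\chi$ is a test function equal to $1$ near $0$. The terms containing derivatives of $\chi$ are $O(1/R)$, so $R\to\infty$ gives
\begin{equation}\label{eq:TV}
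 0\le T(dd^cV)=\int V\,d\mu-v(p)\le\max_Kv-v(p).
\end{equation}
Thus $p\in\wh K$. The inequality $v(p)\le\int V\,d\mu$ extends to all $v\in\Pcal(X)$ by the smoothing in Lemma \ref{lem:max}.

Finally, let $q\notin\wh K=Z$. For small $\epsilon>0$ the smooth function $\tau(x)=u_\epsilon(x)+\epsilon|x|^2-u(q)/2$ is negative on $\wh K$ and positive at $q$. Take $v=\kappa\circ\tau$, where $\kappa$ is smooth and convex, vanishes on $(-\infty,0]$, and has $\kappa'>0$ on $(0,\infty)$. Then $T(dd^cV)=0$ by \eqref{eq:TV}. If $\alpha$ is a real test form supported in $\{\tau\circ\Pi>0\}$, the forms $A\,dd^cV\pm\alpha$ are null positive for large $A$, so $T(\alpha)=0$. Hence $\supp T$ misses $\Pi^{-1}(q)$.
\end{proof}

\section{The disc formula on arbitrary domains}\label{sec:formula}

In \cite{DF} the hull theorems are deduced from the following result (Theorem 1.5 there). We have not needed it, but it too follows from Lemma \ref{lem:subst} without iteration, by the usual form of Poletsky's argument.

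\begin{theorem}\label{th:formula}
Let $\phi\colon\omega\to\R\cup\{-\infty\}$ be upper semicontinuous on a domain $\omega\subset X$. The largest minorant of $\phi$ in $\Pcal(\omega)$ is
\[
 E\phi(x)=\inf\Bigl\{\int_\T\phi\circ f\,d\sigma: f \text{ is a disc in } \omega,\ f(0)=x\Bigr\}.
\]
\end{theorem}

\begin{proof}
Call a polynomial $s$ {\em admissible at $x$} if $x+\Pi F_s(\cD)\subset\omega$. Define $u$ on $\omega$ by \eqref{eq:u}, with $\phi$ in place of $\rho$ and with admissible $s$ only. Admissibility persists under small changes of $x$ and $s$, so Fatou's lemma shows that $u$ is upper semicontinuous and that $E\phi\le u\le\phi$. By Lemma \ref{lem:max}, every minorant of $\phi$ in $\Pcal(\omega)$ is at most $E\phi$. It therefore suffices to prove \eqref{eq:submean} for $u$. By Fatou's lemma again we may take $\theta=Q(c)$. We may also assume that $\phi$ is continuous, since the passage from $\phi$ to $u$ commutes with decreasing limits.

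Suppose that $\gamma(\zeta)=x+\Pi(\zeta\theta)$ maps $\cD$ into $\omega$. We claim that \eqref{eq:key}, with $\phi$ in place of $\rho$, holds whenever the $S_k$ are continuous and $x+\Pi G(\T\times\cD)\subset\omega$. By uniform approximation we may assume that the $S_k$ are Laurent polynomials. For some $r\in(0,1)$, the map $x+\Pi G$ then takes the compact set $\{r\le|\zeta|\le1\}\times\cD$ into $\omega$, while $G(\zeta,\zeta^N)\to\zeta\theta$ uniformly on $|\zeta|\le r$. By Lemma \ref{lem:subst}, $s_N$ is admissible at $x$ for large $N$, and \eqref{eq:key} follows as before.

Let $\beta>u\circ\gamma$ be a continuous function on $\T$. By compactness we can divide $\T$ into finitely many closed arcs $I$ and find polynomials $s_I$ such that, for all $\zeta\in I$, $s_I$ is admissible at $\gamma(\zeta)$ and $\int_\T\phi(\gamma(\zeta)+\Pi F_{s_I})\,d\sigma<\beta(\zeta)$. Let $\lambda\colon\T\to[0,1]$ be continuous and vanish at the endpoints of the arcs. For $\zeta\in I$ put $S(\zeta,\xi)=\lambda(\zeta)\,s_I(\lambda(\zeta)^2\xi)$. Then
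\[
 x+\Pi G(\zeta,\xi)=\gamma(\zeta)+\Pi F_{s_I}\bigl(\lambda(\zeta)^2\xi\bigr),\qquad \zeta\in I,\ \xi\in\cD,
\]
lies in a compact subset of $\omega$ independent of $\lambda$. Applying \eqref{eq:key} and letting $\lambda\to1$ almost everywhere, we obtain $u(x)\le\int_\T\beta\,d\sigma$. The infimum over $\beta$ gives \eqref{eq:submean}.
\end{proof}

\end{document}
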